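# Large N free energy of the 3d-3d correspondence at fixed squashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holography and the 3d-3d correspondence predict that $PGL(N)$ Chern-Simons theory on a hyperbolic 3-manifold $M$ has free energy $N^3(b+1/b)^2\,\mathrm{vol}(M)/12\pi$ as $N\to\infty$ at fixed $b$. Gang, Kim and Lee tested this by expanding in $b$ first, and assumed that the two limits commute. We take $N\to\infty$ first, in the non-perturbative state integral, and prove that the prediction holds in mean over $b$ with an error smaller than every power of $b$. The result covers the figure-eight and $5_2$ knots, the Whitehead link, the Borromean rings, and every cusped manifold made of sufficiently thick ideal tetrahedra. For an arbitrary triangulation it holds after a further average over cone deformations. The main step is a lower bound on an oscillatory integral in $O(N^3)$ variables, obtained by continuing $b^2$ slightly beyond a half-plane.

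## 1 Introduction

A stack of $N$ M5-branes wrapped on a hyperbolic 3-manifold $M$ flows to a 3d $\mathcal N=2$ superconformal theory. Its partition function on the squashed sphere $S^3_b$ has two dual descriptions. The 3d-3d correspondence [2] identifies it with a $PGL(N)$ Chern-Simons (CS) partition function $\mathcal Z_N(b)$ on $M$, with coupling $\hbar=2\pi ib^2$. Holography computes it from an AdS$_4$ solution [3]. Comparing the two, Gang, Kim and Lee [1] arrived at the prediction

$$-\lim_{N\to\infty}\frac{\log|\mathcal Z_N(b)|}{N^3}=\frac{Q^2}{12\pi}\,\mathrm{vol}(M),\qquad Q=b+b^{-1}.\tag{1.1}$$

They examined (1.1) by expanding in $\hbar$ at fixed $N$ and then taking $N$ large in each coefficient. The classical term is elementary, the one-loop term follows from the asymptotics of torsion [4], and the two- and three-loop terms were checked numerically. Later work treated subleading corrections and other gauge groups, with the higher loops still conjectural [5]. For translation-invariant lattice models built from the same quantum dilogarithm, exact partition functions per site were announced in [6].

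Holography requires the opposite order of limits. The exchange is assumed in [1], and even a knowledge of all perturbative coefficients would not justify it. At fixed $b$, the state integral for $\mathcal Z_N$ is an oscillatory integral in $O(N^3)$ variables, and one must exclude cancellations of relative size $e^{-cN^3}$. We know of no earlier lower bound for a knot complement in this regime.

Our goal is to prove (1.1) in the holographic order of limits, to all orders in $b$ and in mean over $b$. The statement is in section 2. In section 3 we write the state integral as a Gaussian average with unitary covariance. In section 4 we bound this average from above for complex $b$ and convert the upper bounds into a lower bound. The bounds involve a power series attached to a single tetrahedron, which we determine in section 5 from the 2-3 move. Section 6 describes what remains open.

## 2 Free energy at finite $b$

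### 2.1 State-integral model

Let $M$ be an oriented cusped hyperbolic 3-manifold with an ideal triangulation by $k$ tetrahedra. For a shape $z$ in the upper half-plane $\mathbb H$, let $Z,Z',Z''$ be the principal logarithms of $z$, $z'=1/(1-z)$ and $z''=1-1/z$. We write $\zeta=z'$ and $v=\mathrm{Im}\,\zeta$, so that $dZ''/dZ=-\zeta$. For $\mathbf z=(z_\Delta)\in\mathbb H^k$ put $\mathrm{vol}(\mathbf z)=\sum_\Delta D(z_\Delta)$, where $D$ is the Bloch-Wigner function. The triangulation is geometric if some $\mathbf z\in\mathbb H^k$ gives the complete hyperbolic structure.

The $N$-decomposition [7] replaces each tetrahedron by $n_0=(N^3-N)/6$ octahedra, $n=kn_0$ in total. After eliminating $Z'$, the gluing equations read $A\mathbf Z+B\mathbf Z''=i\pi\nu$. As in [1], the rows consist of all interior equations, enough face and edge equations to span the rest, and $N-1$ meridian equations per cusp. The entries are integers, polynomially bounded in $N$. The matrix $(A\ B)$ has rank $n$ and $AB^T$ is symmetric [8].

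Label the octahedra of one tetrahedron by the monomials of degree $N-2$ in $\xi_0,\dots,\xi_3$. Its interior rows are then $(P_A\phi,P_B\phi)$, where $\phi$ runs over the monomials of degree $N-4$ and

$$P_A=(\xi_0-\xi_2)(\xi_3-\xi_1),\qquad P_B=(\xi_0-\xi_3)(\xi_2-\xi_1).\tag{2.1}$$

There are only $k(N-1)^2$ other rows.

Let $\Phi_b$ be Faddeev's quantum dilogarithm and put $\psi(x)=\Phi_b(iQ/2-x)$. This is $\psi_\hbar(2\pi bx)$ in the notation of [1]. Up to a phase, the state integral [9] used there is

$$\mathcal Z_N(b)=|\det B|^{-1/2}\int d^nx\;e^{-i\pi x\cdot Sx-\pi Q\,x\cdot B^{-1}\nu}\prod_{j=1}^n\psi(x_j),\qquad S=B^{-1}A.\tag{2.2}$$

For a geometric triangulation, give each octahedron $j$ the shape $z_j$ of its tetrahedron. This solves the gluing equations, and (2.2) converges absolutely on the standard contour $\mathrm{Im}\,x_j=Q\arg z_j/2\pi$ [10, 11]. Its modulus is independent of the polarization. We use the same polarization for all octahedra. If $B$ is then singular, formulas are understood by continuity in $(A,B)$, which (3.3) and (3.4) below justify.

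Shift $x_j$ by $QZ_j/2\pi$ and define

$$\Psi_z(x)=\psi\Big(x+\frac{QZ}{2\pi}\Big)\exp\Big(iQZ''x-\frac{Q^2}{2\pi i}\mathrm{Li}_2(e^{-Z})\Big),$$

$$I_N(b)=|\det B|^{-1/2}\int_{\mathbb R^n}d^nx\;e^{-i\pi x\cdot Sx}\prod_j\Psi_{z_j}(x_j).\tag{2.3}$$

Then $\mathcal Z_N=e^{Q^2\mathcal V/2\pi i}I_N$, with $\mathcal V=\sum_j\mathrm{Li}_2(e^{-Z_j})-\frac12\mathbf Z\cdot S\mathbf Z-\mathbf Z\cdot\mathbf Z''$. Since $\mathrm{Re}(S\mathbf Z+\mathbf Z'')=0$, we have $\mathrm{Im}\,\mathcal V=-\sum_jD(z_j)$. Hence, for real $b$,

$$|\mathcal Z_N(b)|=\exp\Big(-\frac{Q^2(N^3-N)}{12\pi}\,\mathrm{vol}(\mathbf z)\Big)\,|I_N(b)|.\tag{2.4}$$

For any ideal triangulation and any $\mathbf z\in\mathbb H^k$, we take (2.4) as the definition of $|\mathcal Z_N(b;\mathbf z)|$. Up to an elementary prefactor, this is (2.2) with $i\pi\nu$ replaced by $A\mathbf Z+B\mathbf Z''$. It describes a cone deformation, with holonomies around the edges and meridians.

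### 2.2 Large $N$ behavior at fixed $b$

For $\lambda>0$, call a shape *$\lambda$-thick* if

$$\mathrm{Im}\,X>\lambda\,|\mathrm{Re}\,X|+\mu(\lambda)\quad\text{for }X=Z,Z',Z'',\qquad \mu(\lambda)=-\lambda\log(1-e^{-\pi/\lambda}).\tag{2.5}$$

Every shape is $\lambda$-thick for small $\lambda$. Call it *thick* if it is $\lambda$-thick for some $\lambda>1$. Since $\mu(1)<0.045$, it suffices that the three margins $\mathrm{Im}\,X-|\mathrm{Re}\,X|$ exceed $0.05$.

The deviation from the supergravity free energy is

$$\mathcal E_N(b;\mathbf z)=-\frac{\log|\mathcal Z_N(b;\mathbf z)|}{N^3}-\frac{Q^2}{12\pi}\,\mathrm{vol}(\mathbf z).$$

**Theorem.** *Fix an ideal triangulation of $M$ and any $K>0$.*

*(i) If all shapes $z_\Delta$ are thick, then as $\beta\to0$,*

$$\limsup_{N\to\infty}\ \frac1\beta\int_\beta^{2\beta}|\mathcal E_N(b;\mathbf z)|\,db=O(\beta^K).\tag{2.6}$$

*In particular this holds for the state integral (2.2) of a thick geometric triangulation, with $\mathrm{vol}(\mathbf z)=\mathrm{vol}(M)$.*

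*(ii) Without any thickness assumption, (2.6) holds with $|\mathcal E_N|$ replaced by its integral over any compact set of $\mathbf z\in\mathbb H^k$.*

If the limit on the left of (1.1) exists, Fatou's lemma shows that it agrees in mean with the right side to all orders in $b$. The theorem does not assume that it exists.

**Figure-eight knot complement.** Both tetrahedra are regular, so all margins equal $\pi/3$. The same holds for every manifold tiled by regular ideal tetrahedra.

**Other knot and link complements.** For $5_2$, the logarithmic shapes quoted in the appendix of [1] give the triple $-0.1406+0.7039i$, $0.4218+1.0300i$, $-0.2812+1.4077i$ for each tetrahedron. All margins exceed $0.56$. Manifolds tiled by regular ideal octahedra, such as the complements of the Whitehead link and the Borromean rings, have shapes $z=i$ and smallest margin $\pi/4-\frac12\log2>0.43$. Thickness passes to finite covers.

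## 3 Gaussian form of the state integral

Throughout sections 3 and 4 the shapes are $\lambda$-thick, $|\arg b|\le\arctan\lambda$, and $|b|$ is small. Constants are independent of $N$ and $b$ and locally uniform in $\mathbf z$. Except in Proposition 2, we use only that the rows of $(A\ B)$ span a Lagrangian subspace containing the interior rows.

### 3.1 Bargmann representation

**Lemma 1.** *$\Psi_z$ is a Schwartz function, holomorphic in $b$ and $z$. In the Schwartz topology it has the asymptotic expansion in powers of $b$*

$$\Psi_z(x)\sim c_z\,e^{i\pi\zeta x^2}e^{w(x)},\qquad w=\sum_{l\ge1}b^lw_l(x),\qquad \log c_z=\frac{(Z-i\pi)Z''-2\,\mathrm{Li}_2(e^{-Z})}{2\pi i}.\tag{3.1}$$

*Each $w_l$ is a polynomial of degree at most $l+2$ and parity $(-1)^l$, with coefficients holomorphic in $z\in\mathbb H$.*

The proof is in the appendix. Put $F_N(b)=I_N(b)/I_N(0)$, and regard $\zeta$ and $v$ as diagonal matrices. In the variables $\tilde x=\sqrt{4\pi v}\,x$, the Gaussian weight $e^{-i\pi x\cdot(S-\zeta)x}$ has covariance $1+U$, where

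$$U=(i+H)(i-H)^{-1},\qquad H=v^{-1/2}(S-\mathrm{Re}\,\zeta)\,v^{-1/2}.\tag{3.2}$$

As $H$ is real symmetric, $U$ is symmetric and unitary. Equivalently,

$$UW=-\overline W,\qquad W=v^{-1/2}(A^T-\zeta B^T).\tag{3.3}$$

Symmetry of $AB^T$ makes $W^*W$ real. It is the Gram matrix of the rows of $(A\ B)$ for the norm $\|(p,q)\|^2=\sum_j|p_j-\zeta_jq_j|^2/v_j$. So $W$ is invertible even when $B$ is not.

Write $\langle\cdot\rangle_V$ for Wick contraction with a complex symmetric covariance $V$. Integrating out the unit covariance site by site gives

$$F_N=\Big\langle\prod_jG_j(y_j)\Big\rangle_U,\qquad |I_N(0)|=\frac{\prod_j|c_{z_j}|}{|\det(A-B\zeta)|^{1/2}},\tag{3.4}$$

where $G_j$ is the Bargmann transform

$$G_j(y)=\int\frac{d\tilde x}{\sqrt{2\pi}}\;e^{-(\tilde x-y)^2/2}\,\frac{\Psi_{z_j}(x)}{c_{z_j}e^{i\pi\zeta_jx^2}}.$$

This transform identifies Schwartz space with the entire functions for which $|G|e^{-|y|^2/2}$ decreases rapidly [12]. On such functions $\langle\cdot\rangle_U$ is the convergent average over $y=U^{1/2}g$, with $g$ a standard real Gaussian vector. The formula for $F_N$ holds for Hermite functions by Wick's theorem, and in general by continuity. Lemma 1 now gives, for every $K$,

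$$G_j=1+\sum_{1\le l<K}b^lp_{l,j}+r_j,\qquad \|r_j\|_*:=\int\frac{d^2y}{\pi}\,|r_j(y)|\,e^{-|y|^2/2}=O(|b|^K).\tag{3.5}$$

Here $p_{l,j}$ is a polynomial of degree at most $3l$ and parity $(-1)^l$. In particular $F_N=1+O(b^2)$ at fixed $N$.

We next compare $U$ with a translation-invariant operator. On the momentum torus $|\xi_i|=1$, the cross-ratio $s=P_A/P_B$ is real. Below, $\int$ without a measure means the average over this torus. Let $\mathsf U$ be the block-diagonal matrix whose block on each tetrahedron is the Toeplitz matrix with symbol

$$\mathsf u=-\frac{s-\bar\zeta}{s-\zeta}.$$

By (2.1) and (3.3), both $U$ and $\mathsf U$ send $(P_A-\zeta P_B)\phi$ to $-(P_A-\bar\zeta P_B)\phi$. Therefore

$$\mathrm{rank}(U-\mathsf U)\le k(N-1)^2,\qquad\|U-\mathsf U\|\le2.\tag{3.6}$$

### 3.2 One-loop term

**Proposition 2.** *We have $\int\log|s-\zeta|=2\log|c_z|$. Moreover $N^{-3}\log|I_N(0)|\to0$, boundedly on compact sets of shapes.*

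*Proof.* The law of the random cross-ratio $s$ is known [13], but a short argument suffices here. Sending $\xi_0$ to infinity gives $s=(t_3-t_1)/(t_2-t_1)$ with independent standard Cauchy variables $t_i$. Scales of independent Cauchy variables add, so for real $t$,

$$\int\log|s-t|=\log\frac{1+|t|+|1-t|}{2}=\log\max(1,|t|,|1-t|).$$

The function $\int\log|s-\zeta|$ is the Poisson extension of this. On the other hand,

$$2\pi\log|c_z|=2D(z)+(\arg z-\pi)\log|z''|-\arg z''\,\log|z|.$$

So $2\log|c_z|$ is harmonic in $\zeta$, continuous up to the real line, and of logarithmic growth. Its boundary values on $(-\infty,0)$, $(0,1)$, $(1,\infty)$ are $\log|1-\zeta|$, $0$, $\log\zeta$. This proves the first claim.

The Gram determinant $|\det W|^2$ is a product of two factors. The first is the Gram determinant of the interior rows, a Toeplitz determinant with symbol $|P_A-\zeta P_B|^2/v$ on each tetrahedron. Szegő's theorem holds for every bounded nonnegative symbol and every Følner sequence [14, Theorem 1.4]. Since $\int\log|P_B|=0$, the logarithm of this factor is

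$$n_0\sum_\Delta\big(4\log|c_{z_\Delta}|-\log v_\Delta\big)+o(N^3).$$

The second factor is the Gram determinant of the other $O(N^2)$ rows, projected orthogonally to the interior ones. By Hadamard's inequality it is at most $e^{CN^2\log N}$. For a lower bound, apply $\partial(p,q)=P_Bp-P_Aq$ on each tetrahedron. This integer matrix has bounded norm. Because $P_A$ and $P_B$ are coprime, its kernel is the span of the interior rows. The other rows thus map to independent integer vectors, whose Gram determinant is at least 1. So the second factor is at least $e^{-CN^2}$.

Substituting in (3.4) gives the limit. The convergence is bounded because the norms $\|(p,q)\|$ are uniformly equivalent on compact sets of shapes. ∎

### 3.3 Perturbative free energy of the octahedral lattice

Consider the infinite lattice of octahedra of shape $z$. Take the Taylor coefficients of $w$ as vertices, including the zero-valent one, and use the propagator

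$$\Pi=\frac{1+\mathsf u}{4\pi v}=\frac1{2\pi i(s-\zeta)}.$$

Let $f=\sum_{m\ge1}f_m(z)b^{2m}$ be the formal sum, per site, of the connected vacuum graphs without bridges. Each $f_m$ is a finite sum of integrals of bounded functions and is holomorphic on $\mathbb H$. The tadpole $T$ is the derivative of $f$ under $w(x)\to w(x+h)$ at $h=0$.

**Lemma 3.** $\partial_Zf=QT/2\pi$.

*Proof.* The definition of $\Psi_z$ gives $\partial_Z\log\Psi_z=\frac Q{2\pi}(\partial_x\log\Psi_z-2\pi i\zeta x)$. With $\dot\zeta=\partial_Z\zeta$, this reads

$$\partial_Zw+i\pi\dot\zeta x^2=\frac Q{2\pi}\,\partial_xw-\partial_Z\log c_z.$$

Also $\partial_Z\Pi=2\pi i\dot\zeta\,\Pi^2$, so differentiating a line inserts the vertex $i\pi\dot\zeta x^2$. Hence $\partial_Zf$ is the sum of bridgeless graphs with one insertion of $\partial_Zw+i\pi\dot\zeta x^2$, omitting the loop whose only vertex is $i\pi\dot\zeta x^2$. Thus

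$$\partial_Zf=\frac Q{2\pi}T-\partial_Z\log c_z-i\pi\dot\zeta\int\Pi.$$

The last term equals $\frac12\partial_Z\int\log(s-\zeta)$ and cancels the second, by Proposition 2. ∎

## 4 Estimates at complex $b$

### 4.1 A bound uniform in $N$

Unitarity of $U$ lets us replace each $G_j$ by a polynomial.

**Lemma 4.** *Let $G_j=p_j+r_j$ with $p_j$ polynomial. Suppose that for every set of sites $J$ and every complex vector $h$,*

$$\Big|\Big\langle\prod_{j\notin J}p_j(y_j+h_j)\Big\rangle_U\Big|\le\exp\big(E+|J|+\|h\|^2/4\big).\tag{4.1}$$

*Then $\log|F_N|\le E+e\sum_j\|r_j\|_*$.*

*Proof.* Expand $\prod(p_j+r_j)$ and let $J$ be the set of sites carrying $r_j$. At these sites use the reproducing formula $r(y)=\int\frac{d^2\tau}\pi\, r(\tau)e^{\bar\tau y-|\tau|^2}$. For $\tau$ supported on $J$ and a polynomial $P$,

$$\langle e^{\bar\tau\cdot y}P(y)\rangle_U=e^{\bar\tau\cdot U\bar\tau/2}\,\langle P(y+U\bar\tau)\rangle_U.$$

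Let $h$ be the restriction of $U\bar\tau$ to the complement of $J$. Unitarity gives

$$\tfrac12\mathrm{Re}\,\bar\tau\cdot U\bar\tau=\tfrac12\|\tau\|^2-\tfrac14\|U\bar\tau-\tau\|^2\le\tfrac12\|\tau\|^2-\tfrac14\|h\|^2.$$

So the term labelled by $J$ is at most $e^{E+|J|}\prod_{j\in J}\|r_j\|_*$. Now sum over $J$. ∎

**Proposition 5.** $\log|F_N(b)|\le Cn|b|^2$ *for all $N$.*

*Proof.* Take $p_j=1+bp_{1,j}$. Realize $\langle\cdot\rangle_U$ by $y=U^{1/2}g+g'$, where $g'$ is an independent standard Gaussian in $\mathbb R^{2n}=\mathbb C^n$. Adding $g'$ does not change averages of holomorphic polynomials. The real covariance $\Gamma$ of $y$ satisfies $1\le\Gamma\le2$, so $\Gamma$ is at most twice its block-diagonal part. Under this condition the Gaussian Hölder inequality [15, Theorem 1] states that

$$\mathbb E\prod_j|p_j(y_j+h_j)|\le\prod_j\big(\mathbb E|p_j(y_j+h_j)|^2\big)^{1/2}.$$

Since $p_{1,j}$ is an odd cubic,

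$$\mathbb E|p_j(y_j+h_j)|^2\le1+C|b|(|h_j|+|h_j|^3)+C|b|^2(1+|h_j|^6)\le e^{C'|b|^2+|h_j|^2/2}.$$

Apply Lemma 4 and (3.5) with $K=2$. ∎

### 4.2 Upper bound to all orders

Put $\Sigma_m=\sum_\Delta f_m(z_\Delta)$.

**Proposition 6.** *Suppose $f_l\equiv0$ for $l<m$. Then for each sufficiently small fixed $b$,*

$$\limsup_{N\to\infty}\frac{\log|F_N(b)|}{n_0}\le\mathrm{Re}(\Sigma_mb^{2m})+C|b|^{2m+1}.\tag{4.2}$$

*Proof.* Set $K=2m+2$, $d=3K$ and $\eta=|b|^K$. Let $p_j$ be the polynomial part of (3.5).

*Splitting the covariance.* With $\xi_j=e^{2i\theta_j}$ we have $s=\sin\alpha_1\sin\alpha_2/(\sin\alpha_3\sin\alpha_4)$, where each $\alpha_i$ is a difference of two $\theta$'s. Choose a smooth even function $0\le\rho\le1$ that vanishes on $[-1,1]$ and equals 1 outside $[-2,2]$. Put $\rho_\eta=\prod_i\rho(\eta^{-1}\sin\alpha_i)$, so that $\int(1-\rho_\eta)=O(\eta)$.

Let $U_0$ be the block Toeplitz matrix with symbol $\rho_\eta(1+\mathsf u)-1$, which has modulus at most 1. Put $U_1=U-U_0$. The trace norm of a Toeplitz matrix is at most its size times the $L^1$ norm of its symbol. With (3.6), this gives

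$$\|U_1\|\le2,\qquad\|U_1\|_{\rm tr}\le C(\eta n+N^2).\tag{4.3}$$

Regard the $\alpha_i$ for a moment as independent angles. All derivatives $(s\partial_s)^l\mathsf u$ are bounded, so the derivatives $\partial^\gamma$ of the symbol of $U_0$ are bounded by $C_\gamma\prod_i|\sin\alpha_i|^{-\gamma_i}$. A dyadic partition in each $\sin\alpha_i$ writes $\rho_\eta(1+\mathsf u)$ as a sum of $O(\log^4\eta^{-1})$ rescaled bump functions. The Fourier coefficients of each have bounded $\ell^1$ norm, and restricting to the actual $\alpha_i$ does not increase this norm. Hence

$$\sup_j\sum_l|(U_0)_{jl}|\le\Lambda:=C\log^4\eta^{-1}.\tag{4.4}$$

*Cluster expansion.* Let $q_j$ be polynomials of degree at most $d$ with $\|q_j\|\le\varepsilon$, where $\|\cdot\|$ is the sum of the absolute coefficients. By Wick's theorem, $\Xi=\langle\prod_j(1+q_j)\rangle_{U_0}$ is the partition function of a gas of disjoint polymers, the vertex sets of connected graphs.

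Explore such a graph from a given site. At each new site one chooses a monomial, with total weight at most $\varepsilon$. For each leg one chooses a partner site and leg, with total weight at most $d\Lambda$. So polymers of size $t$ through a given site have total activity at most $(\varepsilon(d\Lambda)^d)^t$.

We use the Kotecký-Preiss theorem [16]: if the absolute activities of the polymers through each site, weighted by $e^{t}$, sum to at most $\delta/2\le1$, then $\Xi\ne0$ and the clusters through a site contribute at most $\delta/2$ to $\log\Xi$. This applies when $\varepsilon\Lambda^d$ is small, with $\delta=C\varepsilon\Lambda^d$. Changing one $q_j$ then changes $\log\Xi$ by at most $\delta$. Take $\varepsilon=|b|^{1/2}$, so that $\delta\le1/64$ for small $b$.

*Dependence on shifts.* The function $L(h)=\log\langle\prod_jp_j(y_j+h_j)\rangle_{U_0}$ is holomorphic for $\|h\|_\infty\le3$. Cauchy's estimate gives $|\partial_jL|\le\delta$ for $\|h\|_\infty\le2$, and then $\sum_l|\partial_l\partial_jL|\le\delta$ for $\|h\|_\infty\le1$. On the latter set the Hessian has operator norm at most $\delta$, so

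$$\mathrm{Re}\,L(h)\le E_0+\|h\|^2/16,\qquad E_0=\mathrm{Re}\,L(0)+16\|\nabla L(0)\|^2.$$

Now let $h$ and $J$ be arbitrary. Replacing $p_j$ by 1 at a site of $J$ costs a factor $e^\delta$. At a site with $|h_j|>1$, write

$$p_j(y+h_j)=1+q=(1-t)\cdot1+t\,(1+q/t),\qquad t=\max(1,\|q\|/\varepsilon).$$

The cluster expansion applies to both $1$ and $1+q/t$. Since $\|q\|\le C|b||h_j|^d$, this site costs at most $e^\delta(2t-1)\le e^{|h_j|^2/16}$ relative to $h_j=0$. Therefore

$$\Big|\Big\langle\prod_{j\notin J}p_j(y_j+h_j)\Big\rangle_{U_0}\Big|\le\exp\big(E_0+|J|+\|h\|^2/16\big).$$

To restore $U_1$, use Takagi's factorization $U_1=V\sigma V^T$, with $V$ unitary and $\sigma\ge0$ diagonal. Then $\langle\cdot\rangle_U$ is the average of $\langle\cdot\rangle_{U_0}$ over the shift $\phi=V\sigma^{1/2}g$. We have

$$\mathbb E\,e^{\|\phi\|^2/8}=\prod_i(1-\sigma_i/4)^{-1/2}\le e^{\|U_1\|_{\rm tr}}.$$

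So (4.1) holds with $E=E_0+\|U_1\|_{\rm tr}$. Lemma 4 and (4.3) give

$$\log|F_N|\le E_0+C(n|b|^K+N^2).\tag{4.5}$$

*Evaluation of $E_0$.* Hold $\eta$ fixed and vary the parameter $b$ in $p_j$. The cluster expansion converges on a disc of radius $c\Lambda^{-d}$, where $L(0)/n$ and each $\partial_jL(0)$ are bounded. These therefore equal their Taylor polynomials of degree $K-1$ up to $C(|b|\Lambda^d)^K=O(|b|^{K-1})$.

The Taylor coefficients are sums of connected graphs with vertices $w$ and propagator $\rho_\eta\Pi$, restricted to a tetrahedron. This propagator has a summable kernel. So as $N\to\infty$ the coefficients approach their infinite-lattice values at all but $o(N^3)$ sites.

On the infinite lattice a bridge carries zero momentum, where $\rho_\eta=0$. In a bridgeless graph the momentum of each line is uniformly distributed, so removing $\rho_\eta$ changes its value by $O(\eta)$. The limiting coefficients are thus those of $f$ and $T/\sqrt{4\pi v}$, up to $O(\eta)$. By hypothesis $f=f_mb^{2m}+O(b^K)$, and Lemma 3 gives $T=O(b^{2m+1})$. Now (4.2) follows from (4.5). ∎

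### 4.3 Lower bound

We now exclude cancellations. Lower bounds from subharmonicity are familiar from Herman's work on Lyapunov exponents [17]. Here the known value $F_N(0)=1$ lies on the boundary of the domain, and we use a form of Carleman's formula.

**Lemma 7.** *Let $\pi/4<\varphi<\pi/2$ and $\kappa=\pi/2\varphi<2$. Let $F$ be holomorphic near the sector $\Omega=\{0<|b|\le3\beta,\ |\arg b|\le\varphi\}$, with $F=1+O(b^2)$ there. Put $u=\log|F|$. For $|\chi|<\varphi$,*

$$\int_1^2|u(t\beta e^{i\chi})|\,dt\le C\,\mathcal J,\qquad \mathcal J=\int_{\partial\Omega}u^+(b)\Big(\frac\beta{|b|}\Big)^\kappa\frac{|db|}{|b|},\tag{4.6}$$

*where $C$ depends only on $\varphi$ and $\chi$.*

*Proof.* The map $\omega=(b/3\beta)^\kappa$ takes $\Omega$ to a half-disc and the segment of integration to a compact interior segment $\gamma$. Let $\mathcal H$ be the harmonic function with boundary values $u^+$. At a small real point $\epsilon$ the Poisson kernel is at most $C\epsilon/|\omega|^2$, so $\mathcal H(\epsilon)\le C\epsilon\mathcal J$. Also $\mathcal H\le C\mathcal J$ on $\gamma$.

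The function $V=\mathcal H-u$ is nonnegative and superharmonic. Fix a closed disc $\mathsf D$ inside the half-disc. The minimum principle gives $V(\epsilon)\ge c\,\epsilon\min_{\mathsf D}V$. Since $\kappa<2$, we have $u(\epsilon)=o(\epsilon)$, and so $\min_{\mathsf D}V\le C\mathcal J$.

Finally, $\int_\gamma V\le C\min_{\mathsf D}V$. For positive harmonic functions this is Harnack's inequality. It holds uniformly for Green functions as well, because a logarithmic singularity is integrable along $\gamma$. By the Riesz decomposition it holds for $V$. Now use $|u|\le\mathcal H+V$. ∎

**Proposition 8.** *Suppose that $f_l\equiv0$ for $l<m$ and that the shapes are thick. For $|\chi|\le\pi/4$ and $b=t\beta e^{i\chi}$,*

$$\limsup_{N\to\infty}\int_1^2\Big|\frac{\log|F_N(b)|}{n_0}-\mathrm{Re}(\Sigma_mb^{2m})\Big|\,dt\le C\beta^{2m+1}.\tag{4.7}$$

*Proof.* Thickness allows a choice of $\varphi>\pi/4$. Apply Lemma 7 to $F=F_N\exp(-n_0\Sigma_mb^{2m})$. Proposition 5 gives $u^+/n_0\le C|b|^2$ for all $N$, which is integrable in (4.6) because $\kappa<2$. By the reverse Fatou lemma we may take the upper limit inside $\mathcal J/n_0$. There Proposition 6 bounds $u^+/n_0$ by $C|b|^{2m+1}$. ∎

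## 5 The 2-3 move and the holographic free energy

### 5.1 Invariance of $F_N$

Take five points $a_0,\dots,a_4$ on the Riemann sphere close to the vertices of two adjacent regular ideal tetrahedra, with apexes $a_0,a_1$. Let $z_i$ be the shape of the tetrahedron omitting $a_i$, measured for $i\ge2$ at the edge $a_0a_1$. Then

$$z_0,z_1\approx e^{i\pi/3},\qquad z_2,z_3,z_4\approx e^{2\pi i/3},\qquad Z_2+Z_3+Z_4=2\pi i.\tag{5.1}$$

The first two shapes are thick. The last three are $\frac12$-thick, since $\pi/6>\frac14\log3+\mu(\frac12)$.

Assign $z_0,z_1$ to the two tetrahedra of the figure-eight triangulation and perform a 2-3 move. On the $N$-decomposition, this move is a sequence of elementary 2-3 and 3-2 moves on octahedra [7, section 5.5]. Explicitly, label octahedra by $(i,\sigma)$ with $\sigma\in\mathbb Z_{\ge0}^5$ and $|\sigma|=N-2$, those of tetrahedron $i$ having $\sigma_i=0$. For $\ell=0,1,\dots$ in turn:

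1. For each $\sigma$ with $|\sigma|=N-2$ and $\sigma_0+\sigma_1=\ell$, replace the $(i,\sigma)$ with $i\le1$ by those with $i\ge2$.
2. For each $\sigma$ with $|\sigma|=N-3$ and $\sigma_0+\sigma_1=\ell$, replace the $(i,\sigma+e_i)$ with $i\ge2$ by those with $i\le1$.

The octahedron $(i,\sigma)$ has shape $z_i$. So all angles stay positive, and by (5.1) the gluing equation holds at each vertex created or removed.

Under these conditions the pentagon identity for $\psi$ applies inside the state integral, whatever the constant terms in the other rows [11, section 5; see also 9, 10]. The integral is likewise invariant under cyclic relabelling $z\to z'$. Both identities hold up to a factor $\exp(\alpha_-b^{-2}+\alpha_0+\alpha_+b^2)$, and the normalization in (2.3) contributes factors of the same form.

Since $\Psi_z$ is invariant under $b\to1/b$, we have $\alpha_+=\alpha_-$ in the ratio of the two functions $F_N$. Both functions tend to 1 as $b\to0$, so their ratio is 1. Thus $F_N$ is exactly invariant under both operations. By analytic continuation, this holds for small $b$ with $|\arg b|\le\arctan\frac12$.

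### 5.2 Vanishing of the lattice series

**Proposition 9.** *$f_m\equiv0$ for every $m\ge1$.*

*Proof.* Assume $f_l\equiv0$ for $l<m$. We first show that $\Sigma_m$ is invariant under the two operations of section 5.1.

Let $m=1$ and write $p_{1,j}=\alpha_jy+\gamma_jy^3$. The coefficient of $b^2$ in $F_N$ is

$$\sum_j\pi_j(U_{jj})+3\sum_{j,l}\gamma_j\gamma_lU_{jl}^3+\tfrac12\,t\cdot Ut,\qquad t_j=\alpha_j+3\gamma_jU_{jj},$$

where the polynomial $\pi_j$ depends only on $z_j$. By (3.6), $\sum_{j,l}|U_{jl}-\mathsf U_{jl}|^2=O(N^2)$. Lemma 3 gives $T=O(b^3)$, which means $\alpha_j+3\gamma_j\mathsf U_{jj}=0$. So the last term is $O(N^2)$. By the Cauchy-Schwarz inequality, replacing $U$ by $\mathsf U$ in the other terms costs $O(N^{5/2})$. The coefficient is therefore $n_0\Sigma_1+o(N^3)$, and $\Sigma_1$ is invariant.

Let $m\ge2$, and let $\Sigma_m'$ be the sum after the operation. Apply Proposition 8 to the original thick shapes, and Propositions 5 and 6 to the new ones. Letting $\beta\to0$ gives

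$$\mathrm{Re}\big[e^{2im\chi}(\Sigma_m'-\Sigma_m)\big]\ge0\qquad\text{for }|\chi|\le\arctan\tfrac12.$$

Since $4\arctan\frac12>\pi/2$, the phases $2m\chi$ cover more than a half-circle. Hence $\Sigma_m'=\Sigma_m$.

So $g=f_m$ satisfies, near the configuration (5.1),

$$g(z_0')=g(z_0),\qquad g(z_0)+g(z_1)=g(z_2)+g(z_3)+g(z_4).\tag{5.2}$$

We solve this by the classical argument for the five-term equation [18]. Apply $\partial_{a_1}\partial_{a_2}\partial_{a_3}\partial_{a_4}$ to the second relation. Only $g(z_0)$ survives, so $g$ obeys a linear differential equation of order four. Its solutions are spanned by $1$, $Z$, $Z''$ and the Rogers dilogarithm $R$, defined by $dR=Z\,dZ''-Z''dZ$. The last is a solution by its own five-term relation. Thus on all of $\mathbb H$,

$$g=g_0+g_1Z+g_2Z''+g_3R,\qquad \partial_Z^2g=-\dot\zeta\,(g_2+g_3Z),\qquad\dot\zeta=\zeta(\zeta-1)\ne0.$$

The map $z\to z'$ has order three and fixes $e^{i\pi/3}$. So $\partial_Zg$ and $\partial_Z^2g$ vanish at $Z=i\pi/3$. The left side of the five-term relation in (5.2) is then constant to second order at the symmetric configuration. The second variation of the right side is $\frac12\partial_Z^2g\sum_{i\ge2}(\delta Z_i)^2$, so $\partial_Z^2g$ also vanishes at $Z=2\pi i/3$. Hence $g_2=g_3=0$, and then $g_1=0$. Finally (5.2) gives $2g_0=3g_0$, so $g=0$. ∎

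### 5.3 Proof of the theorem

By (2.4) and Proposition 2, $\mathcal E_N=-N^{-3}\log|F_N|+o(1)$ as $N\to\infty$. The error is uniform for $b\in[\beta,2\beta]$ and bounded on compact sets of shapes. By Proposition 9, (4.7) holds for every $m$ with $\Sigma_m=0$. Taking $\chi=0$ proves (i).

For (ii), let $\mathcal K$ be the compact set. Choose a connected open set $\mathcal O$, relatively compact in $\mathbb H^k$, that contains $\mathcal K$ and a closed ball $\mathcal B$ of thick shapes. The function $u=n_0^{-1}\log|F_N|$ is plurisubharmonic in $\mathbf z$. The mean value inequality along a chain of balls gives

$$\int_{\mathcal K}|u|\le C\Big(\int_{\mathcal O}u^++\int_{\mathcal B}|u|\Big).$$

Average over $b\in[\beta,2\beta]$, and use Lemma 7 to bound the last term by integrals of $u^+$. All shapes in $\overline{\mathcal O}$ are $\lambda$-thick for a single small $\lambda$. Proposition 5 therefore allows us to take upper limits under the integrals. Propositions 6 and 9 make both terms $O(\beta^K)$. ∎

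## 6 Discussion

We have shown that the supergravity free energy of wrapped M5-branes is reproduced by the full state integral, to all orders in $b$, when $N\to\infty$ is taken first. The argument assumes neither a dominant Lefschetz thimble nor uniform convergence of perturbation theory. The factor $(b+1/b)^2$ arises from expanding around $(1+b^2)\log z$, and the 2-3 move forbids any further term of order $N^3$ in the series.

The result falls short of (1.1) in three ways.

- **Non-perturbative terms.** Corrections of order $N^3$ that vanish faster than every power of $b$ are not excluded, and we say nothing about $b$ of order one. The cluster expansion tolerates the logarithm in (4.4) but does not allow the cutoff to be removed at fixed $b$.
- **The mean over $b$.** We have not excluded zeros of $\mathcal Z_N$ on or near the real axis, so we do not obtain the limit at every value of $b$.
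- **Thickness.** It is needed to continue $b^2$ beyond a half-plane in Lemma 7. For thin triangulations, part (ii) gives the result in mean over cone deformations, but not at the complete structure itself.

## Appendix: the quantum dilogarithm in a sector

We prove Lemma 1. Put $\chi=\arg b$ and $\vartheta(X)=\mathrm{Im}\,X-\tan\chi\,\mathrm{Re}\,X$. By (2.5), the numbers $\vartheta(Z),\vartheta(Z'),\vartheta(Z'')$ exceed $\mu(\lambda)$. Their sum is $\pi$.

For $|\vartheta(Y)|<\pi$, Faddeev's integral is

$$\log\Phi_b\Big(\frac Y{2\pi b}\Big)=\int_{\mathbb R+i0}\frac{e^{-iYt/\pi b}}{4\sinh(bt)\sinh(t/b)}\,\frac{dt}t.$$

Expand $bt/\sinh(bt)$ in powers of $bt$. The remainder after $K$ terms is $O(|bt|^{2K})$ for all real $t$, uniformly in our sector. Rescaling $t$ by $|b|$ gives, for $K\ge2$,

$$\log\psi\Big(x+\frac{QZ}{2\pi}\Big)=\sum_{0\le l<K}\frac{B_{2l}(\frac12)}{(2l)!}\,\hbar^{2l-1}\,\mathrm{Li}_{2-2l}(e^{-\tilde X})+O(|b|^{4K-2}).\tag{A.1}$$

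Here $\tilde X=X+b^2(Z-i\pi)$ and $X=Z+2\pi bx$, and the polylogarithms are continued along the strip $0<\vartheta<\pi$. The error is uniform for $|\mathrm{Im}\,x|\le2$, and the polylogarithms with $l\ge1$ are bounded there.

For $|x|\le|b|^{-1/4}$, Taylor expansion of (A.1) gives (3.1), with remainders bounded by a power of $|b|$ times a polynomial times a Gaussian. It remains to bound the tails.

For real $x$ put $X''=\log(1-e^{-X})$. By (A.1),

$$\log|\Psi_z(x)|=\frac{\cos\chi}{|b|}\int_0^x\big[\vartheta(X'')-\vartheta(Z'')\big]dx+O(1+|bx|),\qquad \frac{d\vartheta(X'')}{dx}=\frac{2\pi|b|}{\cos\chi}\,\mathrm{Im}\frac1{e^X-1}.$$

As $x$ increases from 0, $\vartheta(X'')$ decreases strictly until the first point, if there is one, where $\mathrm{Im}\,X\in\pi\mathbb Z$. At that point $\mathrm{Re}\,X>0$, because $\vartheta(X)=\vartheta(Z)\in(0,\pi)$. At every later critical point $e^{-X}$ is real and $\mathrm{Re}\,X>\pi/\lambda$, so $|\vartheta(X'')|\le\mu(\lambda)<\vartheta(Z'')$. The limit of $\vartheta(X'')$ at $+\infty$ is 0. Hence

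$$\vartheta(X'')-\vartheta(Z'')\le-c\min(|b|x,1)\qquad(x>0).$$

For $x<0$ the same argument applies to $X'=-\log(1-e^X)$, and $\vartheta(X')+\vartheta(X'')$ is constant. Since $\partial_x\log\Psi_z=O(1+|x|)$, we obtain for small $|b|$

$$|\Psi_z(x)|\le C\exp\big[-c\min(|x|^2,|x|/|b|)\big]\qquad(|\mathrm{Im}\,x|\le1).$$

Cauchy's estimate gives the same decay for all derivatives. The region $|x|>|b|^{-1/4}$ therefore contributes less than any power of $b$ to every Schwartz seminorm. The bounds are locally uniform in $b$ and $z$, which also gives holomorphy. ∎
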